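\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem{assump}[theor]{Assumption}
\newtheorem{defi}[theor]{Definition}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{fact}[theor]{Fact}
\theoremstyle{definition}
\newtheorem{rem}[theor]{Remark}
\newtheorem{algo}{Algorithm}
\numberwithin{equation}{section}

\newcommand{\step}[1]{\medskip\noindent\underline{#1.}\ }
\newcommand{\rmp}{\mathrm{p}}
\newcommand{\bfV}{\mathbf{V}}
\newcommand{\rG}{\mathrm{r}_G}
\newcommand{\Ept}{\mathcal{E}_{\rm pt}}
\newcommand{\Ecn}{\mathcal{E}_{\rm cn}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Vol}{Vol}

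\title[A short proof of Riemannian distance reconstruction]{A Short Proof of
Riemannian Distance Reconstruction from Random Geometric Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sample $n$ points from a compact $d$-dimensional Riemannian manifold, and join
each pair independently with probability $s_n$ times a known decreasing function
of its distance. Huang, Jiradilok, and Mossel showed that for
$s_n=\omega(\log n/\sqrt n)$ all pairwise distances can be recovered from the
graph with error $O((\log^2n/(s_nn))^{1/(d+2)})$ in time
$O(n^2\,\mathrm{polylog}(n))$.

We give a short, self-contained proof. The algorithm selects nearest neighbors
twice, counts the edges between the resulting clusters, and computes shortest
paths in graphs with $O(n)$ edges. Its analysis needs only the Chernoff bound and
the textbook Hessian and volume comparison theorems, and it gives the exponent
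$1/(d+1)$ in place of $1/(d+2)$.
\end{abstract}

\maketitle

\section{Introduction}

In an Erd\H{o}s--R\'enyi graph, all pairs of vertices are equally likely to be
adjacent. In a random geometric graph, each vertex has a hidden position and
nearby pairs are favored~\cite{Pen03}. One may then ask how much of the hidden
geometry can be read from a single sample of the graph.

Fefferman, Ivanov, Lassas, and Narayanan~\cite{FILN20} reconstructed a manifold
from distances observed with additive noise. Huang, Jiradilok, and Mossel treated
random geometric graphs, first for the Euclidean distance on an embedded
manifold~\cite{HJM24} and then for the Riemannian distance~\cite{HJM25}. The main
theorem of the latter paper follows; its notation is explained in
Section~\ref{sec:formal}.

\begin{theor}[{\cite[Theorem~1.7]{HJM25}}]\label{thm:HJM}
Let $s_n^2n=\omega(\log^2n)$. Given $G$, $\rmp$, $s_n$, and lower bounds on $\rG$
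and $c_\mu$, an algorithm with running time $O(n^2\,\mathrm{polylog}(n))$
estimates all distances between the latent points, with probability
$1-n^{-\omega(1)}$, to within
\[
C\Big(\frac{\log^2n}{s_nn}\Big)^{1/(d+2)}.
\]
Here $C$ depends only on $d$, $L$, $\ell$, $c_\mu$, $\rG$, and $\diam(M)$.
\end{theor}

The original proof grows a net of clusters one at a time, equips each cluster
with an almost orthogonal frame of further clusters, and keeps track of the edges
exposed along the way. Its geometric estimates come from the spherical and
hyperbolic laws of cosines.

\subsection{Our contributions and comparison to prior work}
We prove Theorem~\ref{thm:HJM} with no frames, no cluster-by-cluster extraction,
and no triangle computations. The argument gives slightly more; see
Theorem~\ref{thm:main} for the formal statement.

\begin{theoremA}[Informal]
If $s_n^2n=\omega(\log n)$, then all latent distances can be estimated to within
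$O\big((\log^2n/(s_nn))^{1/(d+1)}\big)$ in time $O(n^2\log^2n)$.
\end{theoremA}

The exponent $1/(d+1)$ is also the one printed in the informal Theorem~A
of~\cite{HJM25}, whose formal statement and proof have $1/(d+2)$. Both versions
are therefore covered.

Three later papers are close to this one, but their stated results do not include
the running time of Theorem~\ref{thm:HJM}. Fefferman, Marty, and Ren~\cite{FMR25}
allow an unknown $\rmp$ in dense models, with a weaker rate. The
paper~\cite{HJM26a} reaches the exponent $2/(d+5)$, which is better than ours for
$d>3$. It imports its initial clusters from~\cite{HJM25} or~\cite{FMR25} and then
spends $O(n^3)$ further time. The paper~\cite{HJM26b} handles general metric
measure spaces by exhaustive search.

Our proof keeps the overall plan of~\cite{HJM25}: coarse clusters, then fine
clusters, then shortest paths. Its ingredients have the following origins.
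\begin{itemize}
\item \underline{Coarse clusters.} We use the neighborhood selection rule of
Zhang, Levina, and Zhu~\cite{ZLZ17}, restricted to a few landmark vertices. Their
statistic is a relative of the similarity distance of Lov\'asz and
Szegedy~\cite{LS10}, and it is applied to manifolds in~\cite{FMR25}.

\item \underline{Fine clusters.} That differences of edge counts into coarse
clusters detect very small distances is the key observation of~\cite{HJM25}.
Maximizing over all coarse clusters, instead of using a frame, is done
in~\cite{HJM26a}. We replace the triangle comparisons behind both arguments by
the convexity of the distance function (Lemma~\ref{lem:witness}). A similar
separation property is a hypothesis in~\cite{FMR25}, and is verified there for
manifolds.

\item \underline{Short distances.} Averaging over the edges between two clusters
appears in~\cite{FMR25,HJM26b}, and~\cite{HJM26a} remarks that it leads to the
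exponent $1/(d+1)$. We make the clusters disjoint by Vitali's greedy selection,
so that one pass over the edges computes all the averages.

\item \underline{Long distances.} The algorithm of~\cite{HJM25} ends by calling
Dijkstra's algorithm on a graph that can have order $n^2$ edges. Done from every
source, this takes cubic time, so the stated running time needs a further
argument. We supply one by thinning the graph to $O(n)$ edges. The construction
draws on the second-order accuracy of graph geodesics~\cite{AL19}, spanners built
from nested nets~\cite{GGN06}, emulators with boundedly many levels~\cite{TZ06},
and the square-root spacing of Steiner points in~\cite{LS19}.
\end{itemize}

\subsection{Formal definitions and statements}\label{sec:formal}
The model is that of~\cite{HJM25}. We write $|xy|$ for the Riemannian distance
and $B(x,t)$ for an open ball.

\begin{assump}[Manifold]\label{as:M}
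$(M,g)$ is a compact connected smooth Riemannian manifold without boundary, of
dimension $d\ge2$. Its injectivity radius is $r_{\rm inj}$, and its sectional
curvatures lie in $[-\kappa,\kappa]$.
\end{assump}

\begin{assump}[Distance--probability function]\label{as:p}
The function $\rmp:[0,\infty)\to[0,1]$ is non-increasing and is $L$-Lipschitz on
$[0,\diam(M)]$. For some $\ell,r_\rmp>0$, it satisfies
$\rmp(a)-\rmp(b)\ge\ell(b-a)$ whenever $0\le a\le b\le r_\rmp$.
\end{assump}

\begin{assump}[Sampling measure]\label{as:mu}
For some $c_\mu,r_\mu>0$, the probability measure $\mu$ on $M$ satisfies
$\mu(B(x,t))\ge c_\mu t^d$ for all $x\in M$ and $0<t\le r_\mu$.
\end{assump}

\begin{defi}[Random geometric graph]
Let $|\bfV|=n$ and $s_n\in(0,1]$. Draw latent points $(X_v)_{v\in\bfV}$
independently from $\mu$. Given these points, each pair $\{v,w\}$ is an edge of
$G$ independently with probability $s_n\rmp(|X_vX_w|)$. The \emph{accessible
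radius} of the model is
$\rG=\frac1{16}\min\{r_\rmp,\,r_{\rm inj},\,\kappa^{-1/2},\,r_\mu\}$.
\end{defi}

\begin{theor}\label{thm:main}
Suppose that Assumptions~\ref{as:M}--\ref{as:mu} hold and that
$s_n^2n=\omega(\log n)$. There is an algorithm with running time $O(n^2\log^2n)$
that takes $G$, $\rmp$, $s_n$, $d$, and a fixed number $0<r\le\rG$, and with
probability $1-n^{-\omega(1)}$ outputs numbers ${\rm d}(v,w)$ such that
\[
0\le{\rm d}(v,w)-|X_vX_w|\le
14\Big(d+\frac{\diam(M)}r\Big)\Big(\frac{\log^2n}{s_nn}\Big)^{1/(d+1)}
\qquad\text{for all }v,w\in\bfV.
\]
\end{theor}

This implies Theorem~\ref{thm:HJM}, because $\log^2n\le s_nn$ for large $n$. As in
the algorithm of~\cite{HJM25}, the dimension is known, and the supplied lower
bound $r$ takes the place of $\rG$. Arithmetic operations and evaluations of
$\rmp$ have unit cost. The algorithm does not need $c_\mu$, $L$, or $\ell$.

\subsection{Ideas from the proof}\mbox{}

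\step{Clusters give short distances}
Take two sets of $k$ vertices, lying within $O(\xi)$ of $X_v$ and of $X_w$. The
edge density between them reveals $\rmp(|X_vX_w|)$, with bias $O(\xi)$ and noise
about $1/(k\sqrt{s_n})$. A ball of radius $\xi$ contains at least of order
$n\xi^d$ vertices, so we can afford $\xi\approx(s_nn)^{-1/(d+1)}$. The task is to
find such sets.

\step{Two rounds of nearest neighbors}
Given some test sets, call two vertices similar if they send nearly the same
number of edges into each of them. In the first round, the test sets are the
graph neighborhoods of a few landmarks. The vertices most similar to a landmark
then form a cluster of radius $o(1)$. In the second round, these clusters are the
test sets. For nearby $v$ and $w$, some cluster lies behind $X_v$ as seen from
$X_w$, and it distinguishes them by an amount proportional to $|X_vX_w|$. The
vertices most similar to $v$ therefore form the set we want.

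\step{Long hops can land on coarse nets}
Moving a point of a minimizing geodesic by $\eps$, at distance at least $h$ from
both ends, lengthens the path by only $O(\eps^2/h)$. Few long edges are therefore
needed to approximate all geodesics.

\step{Outline of the paper}
Sections~\ref{sec:events} and~\ref{sec:geometry} contain the probabilistic and
geometric tools. Sections~\ref{sec:coarse} and~\ref{sec:fine} analyze the two
rounds, and Section~\ref{sec:dist} completes the proof.

\section{Basic Notions and Events}\label{sec:events}

Write $s=s_n$. When measuring distances we identify a vertex with its latent
point, so $|vw|=|X_vX_w|$. We always take $n$ large. The terms $O(\cdot)$ and
$o(\cdot)$ are uniform over vertices and points, and depend only on
$d,L,\ell,c_\mu,r$ and the sequence $(s_n)$. \emph{With high probability} means
with probability $1-n^{-\omega(1)}$. Set
\[
\xi=\Big(\frac{\log n}{sn}\Big)^{\frac1{d+1}},\qquad
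\eta=\Big(\frac{\log^2n}{sn}\Big)^{\frac1{d+1}},\qquad
m=\Big\lceil\frac n{\log n}\Big\rceil,\qquad
k=\lceil n\xi^d\rceil .
\]
Then $\xi=o(\eta)$, and $\eta\le n^{-c}$ for some $c>0$ because $sn\ge\sqrt n$.
From $sn\xi^{d+1}=\log n$ and $d\ge2$ we get $k=\omega(\log n)$ and
\begin{equation}\label{eq:sizes}
sm\xi^2\ge\xi^{1-d}\ge\log^2n,\qquad
sk^2\xi^2\ge s^{-1}\log^2n\ge\log^2n .
\end{equation}

Without looking at $G$, fix a \emph{reference set} $R\subset\bfV$ of
$\lfloor n/3\rfloor$ or $\lceil n/3\rceil$ vertices, and a set $S\subset R$ of
$\lceil\log^2n\rceil$ \emph{landmarks}. Let $T=\bfV\setminus R$. We first
estimate the short distances within $T$.

We use the following Chernoff bound~\cite[Theorems~2.1 and~2.8]{JLR00}. If $Y$ is
a sum of independent Bernoulli variables, $\mathbb EY\le\Lambda$, and
$0<\eps\le1$, then
\begin{equation}\label{eq:chernoff}
\Pr\big(|Y-\mathbb EY|\ge\eps\Lambda\big)\le2e^{-\eps^2\Lambda/3}.
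\end{equation}
Also, if $0<t\le r$ and the points of $Z\subset M$ are at mutual distance at
least $t$, then the balls of radius $t/2$ around them are disjoint, so
\begin{equation}\label{eq:packing}
|Z|\le2^d/(c_\mu t^d).
\end{equation}

\begin{lemma}[Point counts]\label{lem:pt}
Let $\delta=(\log n)^{-1/(2d)}$ and $C_0=2(4/c_\mu)^{1/d}$. With high probability
the following event $\Ept$ holds. Every ball of radius $\delta$ contains at least
three vertices of $S$ and at least $m$ vertices of $R$, and every ball of radius
$C_0\xi$ contains at least $k$ vertices of $T$.
\end{lemma}

\begin{proof}
Let $(A,t)$ be one of $(S,\delta/2)$, $(R,\delta/2)$, $(T,C_0\xi/2)$, and put
$\Lambda=c_\mu t^d|A|$. In each case $\Lambda=\omega(\log n)$, and $\Lambda/2$ is
at least the required number of vertices. Take a maximal set $Z\subset M$ with
mutual distances at least $t$. By~\eqref{eq:packing}, $|Z|\le n$. For $z\in Z$,
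the number of vertices of $A$ in $B(z,t)$ is binomial with mean at least
$\Lambda$, so it is below $\Lambda/2$ with probability at most $2e^{-\Lambda/12}$.
Take a union bound over $Z$, and note that every ball of radius $2t$ contains
some $B(z,t)$.
\end{proof}

For $x,y\in M$ and for distinct $u,b\in R$, define
\[
K(x,y)=\int_M\rmp(|xz|)\,\rmp(|yz|)\,d\mu(z),\qquad
\widehat K(u,b)=\frac{\#\{\text{common neighbors of $u$ and $b$ in $R$}\}}
{s^2(|R|-2)} .
\]
Since $0\le\rmp\le1$, the function $K$ is $L$-Lipschitz in each variable.

\begin{lemma}[Common neighbors]\label{lem:cn}
Let $\alpha=(\log n/(s^2n))^{1/4}=o(1)$. With high probability the following
event $\Ecn$ holds: $|\widehat K(u,b)-K(X_u,X_b)|\le\alpha$ for all distinct
$u,b\in R$.
\end{lemma}

\begin{proof}
Given $X_u$ and $X_b$, the number of common neighbors is binomial with parameters
$|R|-2$ and $s^2K(X_u,X_b)$. Apply~\eqref{eq:chernoff} with
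$\Lambda=s^2(|R|-2)$ and $\eps=\alpha$. The exponent is of order
$(s^2n\log n)^{1/2}=\omega(\log n)$, which allows a union bound over the pairs.
\end{proof}

For disjoint vertex sets $A$ and $A'$, define
\[
N(A,A')=\frac{\#\{\text{edges between $A$ and $A'$}\}}{s|A||A'|},\qquad
\bar\rmp(A,A')=\frac1{|A||A'|}\sum_{u\in A,\ u'\in A'}\rmp(|uu'|).
\]
We omit the braces around a singleton.

\begin{lemma}[Edge densities]\label{lem:density}
Condition on the latent points and on the presence or absence of the edges in a
fixed collection of pairs. Let $A,A'$ be disjoint sets determined by this
information, such that no pair between $A$ and $A'$ is in the collection and
$s|A||A'|\xi^2\ge\log^2n$. Then $|N(A,A')-\bar\rmp(A,A')|\le\xi$ except with
conditional probability $2e^{-(\log^2n)/3}$.
\end{lemma}

\begin{proof}
The edges between $A$ and $A'$ are still independent with their original
probabilities. Apply~\eqref{eq:chernoff} with $\Lambda=s|A||A'|$ and $\eps=\xi$.
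\end{proof}

\section{Distance comparison}\label{sec:geometry}

The injectivity radius is at least $16r$, and the sectional curvatures are at
most $(16r)^{-2}$ in absolute value. The Hessian comparison theorem and the volume
comparisons of G\"unther and Bishop therefore give the following.

\begin{fact}[{\cite[Theorems~11.7, 11.14, and~11.19]{Lee18}}]\label{fact}
Let $z\in M$ and $f(x)=|zx|$.
\begin{enumerate}
\item[(i)] On $B(z,16r)\setminus\{z\}$, the function $f$ is smooth and
$0\le\Hess f\le(2/f)\,g$.
\item[(ii)] For $0<t\le16r$, the ratio $\Vol B(z,t)/t^d$ lies between two
positive constants that depend only on $d$.
\end{enumerate}
\end{fact}

In (i), the radial eigenvalue is $0$, and the others lie between
$\lambda\cot(\lambda f)$ and $\lambda\coth(\lambda f)$, where $\lambda=1/(16r)$.
It follows that $f$ is convex along every geodesic in $B(z,16r)$. This includes
the geodesics through $z$, on which $f$ has the form $|t-t_0|$.

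\begin{lemma}[A ball that separates two points]\label{lem:witness}
For all $x,y\in M$ there is $o\in M$ such that
\[
\rmp(|xz|)-\rmp(|yz|)\ge\tfrac\ell2\min\{|xy|,r\}
\qquad\text{for all }z\in B(o,r/4).
\]
\end{lemma}

\begin{proof}
If $|xy|\ge r$ or $x=y$, take $o=x$. In the first of these cases the left side is
at least $\rmp(r/4)-\rmp(3r/4)\ge\ell r/2$.

Now let $0<t=|xy|<r$. Extend the minimizing geodesic between $x$ and $y$ to a
unit-speed geodesic $\gamma:[-r,t]\to M$ with $\gamma(0)=x$ and $\gamma(t)=y$.
Put $o=\gamma(-r)$, so that $|ox|=r$. For $z\in B(o,r/4)$, the function
$\varphi(\tau)=|z\gamma(\tau)|$ is at most $3r$, and is therefore convex. As
$\varphi(-r)\le r/4$ and $\varphi(0)\ge3r/4$,
\[
\frac{|yz|-|xz|}t=\frac{\varphi(t)-\varphi(0)}t
\ge\frac{\varphi(0)-\varphi(-r)}r\ge\frac12 .
\]
Both $|xz|$ and $|yz|$ are at most $3r\le r_\rmp$, so Assumption~\ref{as:p}
finishes the proof.
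\end{proof}

\begin{lemma}[Detours cost second order]\label{lem:detour}
Let $0<h\le r$ and $|xy|\ge2h$. Let $o$ be the point at distance $h$ from $x$ on
a minimizing geodesic from $x$ to $y$. If $|oz|\le h/2$, then
\[
|xz|+|zy|\le|xy|+4|oz|^2/h .
\]
\end{lemma}

\begin{proof}
Let $y'$ be the point at distance $2h$ from $x$ on the same geodesic. The function
$F(q)=|xq|+|qy'|$ attains its minimum $2h$ at $o$, so its gradient vanishes there.
Within distance $h/2$ of $o$, both summands lie in $[h/2,3h/2]$, and hence
$\Hess F\le(8/h)g$. Taylor's formula along the geodesic from $o$ to $z$ gives
$F(z)\le2h+4|oz|^2/h$. Add $|y'y|=|xy|-2h$ and use the triangle inequality.
\end{proof}

\section{Stage 1: Coarse clusters from common neighbors}\label{sec:coarse}

This stage reads only the edges inside $R$. Here and below, ties are broken by
vertex label.

\begin{algo}[\texttt{coarse}]\label{alg:coarse}
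For $a\in S$ and $u\in R$, compute
\[
\Delta_1(a,u)=\max_{b\in S\setminus\{a,u\}}
\big|\widehat K(a,b)-\widehat K(u,b)\big| .
\]
Let $U_a$ consist of the $m$ vertices $u\in R$ with the smallest $\Delta_1(a,u)$.
\end{algo}

\begin{prop}\label{prop:coarse}
On $\Ept\cap\Ecn$, we have $|au|=o(1)$ for all $a\in S$ and $u\in U_a$.
\end{prop}

\begin{proof}
By $\Ecn$ and the Lipschitz property of $K$, we have
$\Delta_1(a,u)\le L|au|+2\alpha$ for every $u\in R$. At least $m$ vertices of $R$
lie within $\delta$ of $a$. Hence every $u\in U_a$ has
$\Delta_1(a,u)\le L\delta+2\alpha$.

Fix such a $u$, and put $x=X_a$ and $y=X_u$. By $\Ept$, some landmark
$b\notin\{a,u\}$ lies within $\delta$ of $x$. Therefore
\[
|K(x,x)-K(y,x)|\le|K(x,X_b)-K(y,X_b)|+2L\delta
\le\Delta_1(a,u)+2\alpha+2L\delta=o(1).
\]
A landmark near $y$ shows in the same way that $|K(y,y)-K(x,y)|=o(1)$. By
Lemma~\ref{lem:witness},
\[
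c_\mu\Big(\frac r4\Big)^d\frac{\ell^2}4\min\{|xy|,r\}^2
\le\int_M\big(\rmp(|xz|)-\rmp(|yz|)\big)^2d\mu(z)
=K(x,x)-2K(x,y)+K(y,y)=o(1).\qedhere
\]
\end{proof}

\section{Stage 2: Fine clusters from edge counts}\label{sec:fine}

This stage reads only the edges between $R$ and $T$.

\begin{algo}[\texttt{fine}]\label{alg:fine}
For $v,w\in T$, compute
\[
\Delta_2(v,w)=\max_{a\in S}\big|N(U_a,v)-N(U_a,w)\big| .
\]
Let $W_v$ consist of the $k$ vertices $w\in T$ with the smallest $\Delta_2(v,w)$.
\end{algo}

\begin{prop}\label{prop:fine}
With high probability, $|vw|=O(\xi)$ for all $v\in T$ and $w\in W_v$.
\end{prop}

\begin{proof}
The sets $U_a$ are determined by the edges inside $R$. By
Lemma~\ref{lem:density}, \eqref{eq:sizes}, and a union bound, with high
probability $|N(U_a,v)-\bar\rmp(U_a,v)|\le\xi$ for all $a\in S$ and $v\in T$.
Assume this, as well as $\Ept\cap\Ecn$. We claim that for all $v,w\in T$,
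\begin{equation}\label{eq:bilip}
\tfrac\ell2\min\{|vw|,r\}-2\xi\le\Delta_2(v,w)\le L|vw|+2\xi .
\end{equation}
The upper bound holds because $\rmp$ is $L$-Lipschitz. For the lower bound, take
the point $o$ that Lemma~\ref{lem:witness} gives for $X_v$ and $X_w$, and a
landmark $a$ within $\delta$ of $o$. By Proposition~\ref{prop:coarse}, all of
$U_a$ lies in $B(o,r/4)$. Averaging the inequality of the lemma over $U_a$ gives
$\bar\rmp(U_a,v)-\bar\rmp(U_a,w)\ge\frac\ell2\min\{|vw|,r\}$, which proves the
claim.

At least $k$ vertices of $T$ lie within $C_0\xi$ of $v$. By the upper bound
in~\eqref{eq:bilip}, every $w\in W_v$ has $\Delta_2(v,w)\le(LC_0+2)\xi$. The lower
bound then gives $|vw|=O(\xi)$.
\end{proof}

\section{From clusters to distance estimates}\label{sec:dist}

\subsection{Short distances}
We now read the edges inside $T$. For real $y$, let $Q(y)$ be the point
$t\in[0,4r]$ that minimizes $|\rmp(t)-y|$. Thus $Q$ clips $y$ to
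$[\rmp(4r),\rmp(0)]$ and then inverts $\rmp$. It is $(1/\ell)$-Lipschitz, and
$Q(\rmp(t))=\min\{t,4r\}$ for all $t\ge0$.

\begin{algo}[\texttt{short-distances}]\label{alg:short}
Go through the sets $W_v$ in order, and keep each one that is disjoint from all
those already kept. For $v\in T$, let $W_v^*$ be the first kept set that meets
$W_v$. For $v,w\in T$, put
\[
\rho(v,w)=\frac\eta2+
\begin{cases}
Q\big(N(W_v^*,W_w^*)\big)&\text{if }W_v^*\ne W_w^*,\\
0&\text{if }W_v^*=W_w^*.
\end{cases}
\]
It suffices to compute $Q$ to within $\xi$, which bisection does in $O(\log n)$
steps.
\end{algo}

\begin{prop}\label{prop:short}
With high probability, all $v,w\in T$ satisfy
\begin{equation}\label{eq:rho}
\min\{|vw|,4r\}\le\rho(v,w)\le|vw|+\eta .
\end{equation}
\end{prop}

\begin{proof}
The kept sets are disjoint $k$-subsets of $T$, and they are determined by the
edges with an endpoint in $R$. By Lemma~\ref{lem:density}, \eqref{eq:sizes}, and a
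union bound, with high probability $|N(W,W')-\bar\rmp(W,W')|\le\xi$ for all
distinct kept sets $W,W'$. Assume this and the conclusion of
Proposition~\ref{prop:fine}.

The set $W_v^*$ has diameter $O(\xi)$ and meets $W_v$, so all of it lies within
$O(\xi)$ of $v$. If $W_v^*=W_w^*$, this gives $|vw|=O(\xi)$. Otherwise it gives
$N(W_v^*,W_w^*)=\rmp(|vw|)+O(\xi)$. In both cases
\[
\rho(v,w)=\min\{|vw|,4r\}+\eta/2+O(\xi),
\]
and~\eqref{eq:rho} follows because $\xi=o(\eta)$.
\end{proof}

\subsection{Long distances}
The last step is deterministic. It takes a symmetric function $\rho$ on
$\bfV\times\bfV$. Put
\[
\theta=\Big(\frac r{6\eta}\Big)^{1/(2d)}>1,\qquad
\eps_j=\eta\theta^j,\qquad h_j=6\eta\theta^{2j}\qquad(0\le j\le d).
\]
Then $6\eta\le6\eps_j\le h_j\le h_d=r$ and $\eps_j^2/h_j=\eta/6$.

\begin{algo}[\texttt{long-distances}]\label{alg:long}
Every edge $\{w,z\}$ below has length $\rho(w,z)$.
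\begin{enumerate}
\item Greedily build $Z_d\subseteq\dots\subseteq Z_0\subseteq Z_{-1}=\bfV$, where
for $j\ge0$ the set $Z_j$ is a maximal subset of $\bfV$ whose distinct vertices
have $\rho>2\eps_j$.
\item Form a graph $H$ on $\bfV$. For $0\le j\le d$, join $w\in Z_{j-1}$ to
$z\in Z_j\setminus\{w\}$ if $\rho(w,z)\le2h_j$. Abort if $H$ has more than
$n\log n$ edges.
\item For each $v\in\bfV$, form $H_v$ from $H$ by joining $v$ to every $w\ne v$
with $\rho(v,w)\le3r$. Run Dijkstra's algorithm from $v$ in $H_v$, and output the
resulting distances ${\rm d}(v,w)$.
\end{enumerate}
\end{algo}

\begin{prop}\label{prop:long}
Suppose that~\eqref{eq:rho} holds for all $v,w\in\bfV$, and that every point of
$M$ is within $\eta$ of a vertex. Then $H$ has $O(n)$ edges, and for all
$v,w\in\bfV$,
\[
|vw|\le{\rm d}(v,w)\le|vw|+14\big(d+\diam(M)/r\big)\eta .
\]
\end{prop}

\begin{proof}
By~\eqref{eq:rho}, any value of $\rho$ below $4r$ is at least the true distance.
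This applies to every edge of $H_v$, so ${\rm d}(v,w)\ge|vw|$. By maximality,
it also shows that every vertex is within $2\eps_j$ of $Z_j$. Hence every point of
$M$ is within $3\eps_j$ of $Z_j$. On the other hand, distinct vertices of $Z_j$
are at distance more than $2\eps_j-\eta\ge\eps_j$.

\step{Counting edges}
Fix $w\in Z_{j-1}$. The balls of radius $\eps_j/2$ around the vertices $z\in Z_j$
with $\rho(w,z)\le2h_j$ are disjoint and lie in $B(X_w,3h_j)$. By
Fact~\ref{fact}(ii), there are $O((h_j/\eps_j)^d)=O(\theta^{jd})$ such vertices.
Level $j=0$ therefore contributes $O(n)$ edges. By~\eqref{eq:packing}, each level
$j\ge1$ contributes
\[
O\big(\eps_{j-1}^{-d}\theta^{jd}\big)=O\big(\eta^{-d}\theta^d\big)
=O\big(\eta^{-d-1/2}\big)=O(n)
\]
edges, since $\eta^{-d-1}\le n$.

\step{One hop}
Let $0\le j\le d$, and let $u\in Z_{j-1}$ satisfy $|uv|>2r$. Take the point $o$ at
distance $h_j$ from $u$ on a minimizing geodesic from $u$ to $v$, and take
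$z\in Z_j$ with $|oz|\le3\eps_j\le h_j/2$. Then $z\neq u$ and
$\rho(u,z)\le\frac32h_j+\eta\le2h_j$, so $\{u,z\}$ is an edge of $H$.
Lemma~\ref{lem:detour} and the triangle inequality give
\begin{equation}\label{eq:hop}
\rho(u,z)+|zv|\le|uv|+\eta+\frac{36\eps_j^2}{h_j}=|uv|+7\eta,
\qquad|zv|\le|uv|-\frac{h_j}2 .
\end{equation}

\step{The whole path}
Start at $w\in Z_{-1}$ and make hops with $j=0,1,\dots,d-1,d,d,d,\dots$, stopping
as soon as the current vertex is within $2r$ of $v$. Level $d$ can be repeated
because $Z_d\subseteq Z_{d-1}$. Every hop gets closer to $v$, and each hop after
the first $d$ gains at least $r/2$. So there are at most $d+2\diam(M)/r$ hops. The
last vertex $u$ has $\rho(u,v)\le|uv|+\eta\le3r$, so it equals $v$ or is joined to
$v$ in $H_v$. Summing the first inequality of~\eqref{eq:hop} along the path gives
\[
{\rm d}(v,w)\le|vw|+7\eta\big(d+2\diam(M)/r\big)+\eta
\le|vw|+14\big(d+\diam(M)/r\big)\eta .\qedhere
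\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Split $\bfV$ into three parts whose sizes differ by at most one. Run
Algorithms~\ref{alg:coarse}--\ref{alg:short} three times, with each part in turn
as $R$. Any two vertices both lie in $T$ in at least one run; let $\rho(v,w)$ be
the value from the first such run. Then apply Algorithm~\ref{alg:long}.

\step{Accuracy}
By Proposition~\ref{prop:short} and a union bound over the three runs, with high
probability~\eqref{eq:rho} holds for all $v,w\in\bfV$. By Lemma~\ref{lem:pt}, with
high probability every point of $M$ is within $C_0\xi\le\eta$ of a vertex.
Proposition~\ref{prop:long} shows that the algorithm does not abort, and gives the
stated error bound.

\step{Running time}
Algorithm~\ref{alg:coarse} needs $\widehat K(u,b)$ only for $b\in S$, so it takes
time $O(n^2|S|)$. Algorithm~\ref{alg:fine} computes the $O(n|S|)$ numbers
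$N(U_a,v)$, then all $\Delta_2(v,w)$, and then sorts $|T|$ lists, in total time
$O(n^2|S|)$. In Algorithm~\ref{alg:short}, the selection takes time $O(nk)$. The
kept sets are disjoint, so one pass over the edges gives all their densities, and
$\rho$ is found in time $O(n^2\log n)$. Algorithm~\ref{alg:long} builds $H$ in time
$O(n^2)$. Unless it aborts, it then makes $n$ runs of Dijkstra's algorithm on
graphs with $O(n\log n)$ edges, each in time $O(n\log^2n)$. The total is
$O(n^2\log^2n)$ on every input.
\end{proof}

\end{document}
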